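\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}

\title{Powers of Lindel\"of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove it consistent, relative to a supercompact cardinal, that
$G^{\cc}$ has Lindel\"of number at most $\cc$ for every Lindel\"of
topological group $G$. An elementary $\ZFC$ example shows that the value
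$\cc$ is attained by a square, while in $L$ the Lindel\"of numbers of
such squares are unbounded. We also prove in $\ZFC$ that closed discrete
subsets of finite powers of Lindel\"of groups have size at most
$\beth_3(\aleph_1)$. No bound of this kind is provable for Lindel\"of
spaces.
\end{abstract}

\section{Introduction}

Our subject\footnotetext{\emph{Keywords and phrases.} Lindel\"of group,
Lindel\"of number, extent, L\'evy collapse, coherent Suslin tree.

\emph{2020 MSC.} Primary: 54H11, 54D20. Secondary: 03E35, 03E55, 54A25.}
goes back to the question of Arhangel'ski\u\i\ \cite{Ar} whether the
square of a Lindel\"of topological group must be Lindel\"of. A positive
answer would have been an analogue of the Comfort--Ross theorem
\cite{CR} on products of pseudocompact groups. Repov\v s and Zdomskyy
\cite{RZ} looked for a counterexample among groups containing Moore's
$L$-space \cite{Mo}, and Peng and Wu \cite{PW} obtained one in $\ZFC$ by
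developing Moore's oscillation method. Their group has weight
$\aleph_1$, so it leaves open how far from Lindel\"of the square can be.

There are two standard ways to measure this. The \emph{Lindel\"of
number} $l(X)$ is the least infinite $\kappa$ such that each open cover
of $X$ has a subcover of size at most $\kappa$. The \emph{extent}
$e(X)\leq l(X)$ is the supremum of the sizes of closed discrete subsets
of $X$. Whether $l(X\times Y)\leq\cc$ for Lindel\"of spaces $X,Y$ is an
old question, see \cite[Problem~7.1]{Ta11}. Consistent counterexamples
are due to Shelah \cite{Sh} and Gorelic \cite{Go}, and Usuba showed that
they can be very large.

\begin{theorem}\textup{(\cite{Us}).}\label{usuba}
After adding one Cohen real, for every $\kappa$ below the least
measurable cardinal (for every $\kappa$, if there is none) there is a
regular Lindel\"of space $X$ with $e(X^2)\geq\kappa$.
\end{theorem}

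This leads to the following form of Arhangel'ski\u\i's problem.

\begin{question}\label{main}
How large can $l(G^2)$ and $e(G^2)$ be for a Lindel\"of group $G$? Are
they at most $\cc$? Does the group operation impose any bound which
fails for spaces?
\end{question}

Our main result, proved in Section~\ref{levy}, is that after the L\'evy
collapse of a supercompact cardinal to $\w_2$, \emph{every} Lindel\"of
group satisfies
$$ l(G^{\cc})\leq\cc, $$
and hence the same bound holds for its finite and countable powers. In
no model can the bound be smaller: Section~\ref{bernstein} gives a
$\ZFC$ example with $e(G^2)=l(G^2)=\cc$. This example is also a short
solution of the original problem which does not use walks on ordinals.

In Section~\ref{extent} we answer the last part of Question~\ref{main}
by proving in $\ZFC$ that
$$ e(G^n)\leq\beth_3(\aleph_1)=2^{2^{2^{\aleph_1}}} $$
for every Lindel\"of group $G$ and every $n\in\w$. Thus
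Theorem~\ref{usuba} has no counterpart for groups. Finally, in
Section~\ref{inL} we show that under $V=L$ the cardinal $l(G^2)$ can be
arbitrarily large, and $e(G^2)$ can be $2^\cc$. Consequently, modulo a
supercompact cardinal, each of the statements ``$l(G^2)\leq\cc$ for all
Lindel\"of groups'' and ``$e(G^2)\leq\cc$ for all Lindel\"of groups'' is
independent of $\ZFC$.

Before \cite{PW}, Lindel\"of groups with non-Lindel\"of squares had been
constructed under additional axioms by Malykhin \cite{Ma} and
Todor\v cevi\'c \cite{To}. The only earlier general upper bounds we know
of hold for all products of Lindel\"of spaces and are large cardinals:
the least $\w_1$-strongly compact cardinal for $l$ \cite{BM}, and the
least measurable cardinal for $e$ \cite{Us}. Among our tools, Bernstein
sets for finite powers come from Przymusi\'nski \cite{Pr}, and generic
embeddings of the L\'evy model were applied to Lindel\"of spaces by Tall
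\cite{Ta95}.

Spaces are Tychonoff, filters are proper, and groups need not be abelian.

\section{Lindel\"of groups from Bernstein sets}\label{bernstein}

Let $C=2^\w$, let $K=\{0,a,b,a+b\}$ be the Klein four-group, and put
$K^+=K\setminus\{0\}$. We write $K^{(Y)}$ for the group of finitely
supported functions $Y\to K$, and $k[y]$ for the function which equals
$k$ at $y$ and $0$ elsewhere. Given $c:C\to K^+$, let $G(c)$ be
$K^{(C)}$ with the weakest topology in which the homomorphisms
$$ \sigma_U(g)=\sum_{t\in U}g(t)\in K,\qquad
\rho_t(g)=g(t)+\langle c(t)\rangle\in K/\langle c(t)\rangle $$
are continuous for all clopen $U\subset C$ and all $t\in C$. The maps
$\sigma_U$ separate points, so $G(c)$ is a precompact Hausdorff group of
size $\cc$.

\begin{theorem}\label{zfc}
There are functions $c_s:C\to K^+$, $s\in 2^{\cc}$, such that
$\prod_{s\in S}G(c_s)$ is Lindel\"of for every finite $S\subset 2^\cc$.
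For each $s$ the set $\{(a[t],b[t]):t\in C\}$ is closed and discrete in
$G(c_s)^2$.

In particular, there is a Lindel\"of group $G$ with $e(G^2)=l(G^2)=\cc$.
\end{theorem}

One function $c$ is enough for the last assertion. The whole family will
be needed in Section~\ref{inL}.

By a \emph{hyperplane} in $C^n$ we mean a set $\{x:x_j=t\}$ with
$t\in C$, or a set $\{x:x_i=x_j\}$ with $i\neq j$. A nonempty closed set
$F\subset C^n$ is \emph{thick} if no hyperplane contains a nonempty
relatively open subset of $F$. The next lemma is a version of the
construction in \cite{Pr}.

\begin{lemma}\label{col}
There are continuous functions $\chi_t:2^\cc\to K^+$, $t\in C$, with the
following property. For every $n\geq1$, every thick $F\subset C^n$, and
all continuous $\psi_j:2^\cc\to K^+$, $j<n$, some $x\in F$ has pairwise
distinct coordinates and satisfies $\chi_{x_j}=\psi_j$ for all $j<n$.
\end{lemma}
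\begin{proof}
If a clopen box meets a thick set $F$, then it contains two points of
$F$ whose $2n$ coordinates are all distinct. Hence there are clopen boxes
$B_\tau$, $\tau\in2^{<\w}$, which meet $F$ and decrease along branches,
such that for each $m$ the $n2^m$ sides of the boxes $B_\tau$,
$\tau\in 2^m$, are pairwise disjoint. Taking one point of $F$ for each
branch, we get $\cc$ tuples in $F$ in which no element of $C$ occurs
twice.

There are $\cc$ triples $(n,F,(\psi_j)_{j<n})$. Enumerate them in type
$\cc$. For each of them in turn choose one of the above tuples $x\in F$
having no previously used coordinate, and put $\chi_{x_j}=\psi_j$.
Choose the remaining $\chi_t$ arbitrarily.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{zfc}.}
Put $c_s(t)=\chi_t(s)$. We identify $H=\prod_{s\in S}G(c_s)$ with the
group of finitely supported functions $C\to K^S$. Let $H_n$ consist of
the functions whose support has size at most $n$. We show by induction
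that $H_n$ is Lindel\"of, the case $n=0$ being trivial.

Let $\U$ be a family of open subsets of $H$ covering $H_n$. Fix
$k_0,\dots,k_{n-1}\in K^S$ and define $m:C^n\to H_n$ by
$m(x)=\sum_{j<n}k_j[x_j]$. Call $A\subset C^n$ \emph{small} if countably
many members of $\U$ cover $m(A)$. As there are finitely many choices of
the $k_j$, it is enough to prove that $C^n$ is small.

Each hyperplane is small, because its image lies in $H_{n-1}$ or in a
set $k_j[t]+H_{n-1}\subset H_n$. The union of all small open sets is
small by second countability. Suppose that its complement $F$ is
nonempty. An open set whose trace on $F$ lies in a hyperplane is small,
so $F$ is thick. By Lemma~\ref{col} there is $x\in F$ with distinct
coordinates such that
$$ k_j(s)\in\langle c_s(x_j)\rangle\quad\mbox{for all } j<n,\ s\in S. $$
We claim that $m$ is continuous at $x$. Fix $s\in S$, and let $m_s$ be
the corresponding coordinate of $m$. Each $\sigma_U\circ m_s$ is locally
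constant. Given $t\in C$, for all $y$ close enough to $x$ the equality
$y_j=t$ implies $x_j=t$, and therefore $\rho_t(m_s(y))=0$. This proves
the claim. It follows that $x$ has a small neighborhood, contrary to
$x\in F$.

The set $\{(a[t],b[t]):t\in C\}$ is compact in the weaker Hausdorff
topology given by the maps $\sigma_U$, so it is closed in $G(c_s)^2$.
Since $\langle c_s(t)\rangle$ cannot contain both $a$ and $b$, the open
set $\{(g,h):(\rho_t(g),\rho_t(h))\neq(0,0)\}$ meets it exactly in
$(a[t],b[t])$. \hfill$\Box$

\section{Lindel\"of groups in the L\'evy model}\label{levy}

For a set $I$ of ordinals, $\Col(I)$ denotes the L\'evy collapse with
countable conditions which adds a surjection from $\w_1$ onto every
nonzero $\alpha\in I$. The union of a countable decreasing chain of
conditions is a condition.

\begin{theorem}\label{collapse}
Let $\kappa$ be supercompact and let $\Gamma$ be $\Col(\kappa)$-generic
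over $V$. Then in $W=V[\Gamma]$ we have $\cc=\aleph_1$, and
$l(G^{\w_1})\leq\aleph_1$ for every Lindel\"of topological group $G$.
\end{theorem}

The example in Section~\ref{bernstein} works because $K$ is a union of
three proper subgroups. Theorem~\ref{collapse} rests on the fact that no
group is a union of two. The two subgroups will correspond to the two
ways of leaving a node of a binary tree.

A function $f:Y\to\w$ is \emph{locally bounded} if each point of $Y$ has
a neighborhood on which $f$ is bounded. For distinct $z,z'\in2^\w$ let
$\Delta(z,z')$ be the first coordinate at which they differ.

\begin{lemma}\label{lb}
Let $Y$ be Lindel\"of, $u$ an ultrafilter on a set $Z$, and
$\varphi:Z\to Y$. Then $\varphi$ has no limit along $u$ if and only if
there is a locally bounded $f:Y\to\w$ such that
$\{x:f(\varphi(x))\geq n\}\in u$ for all $n$.
\end{lemma}
\begin{proof}
Such an $f$ clearly excludes a limit. If there is no limit, then $Y$ has
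an open cover $\{U_n:n\in\w\}$ with $\varphi^{-1}(U_n)\notin u$ for all
$n$. Put $f(y)=\min\{n:y\in U_n\}$.
\end{proof}

\begin{lemma}\label{cantor}
Let $(z_\alpha)_{\alpha<\w_1}$ enumerate $2^\w$ without repetitions, and
let $Y$ be Lindel\"of. Then there are no points $y_\alpha\in Y$ and
locally bounded functions $f_\alpha:Y\to\w$ such that
$f_\alpha(y_\beta)\geq\Delta(z_\alpha,z_\beta)$ whenever
$\alpha<\beta<\w_1$.
\end{lemma}
\begin{proof}
Suppose that they exist. Since $Y$ is Lindel\"of, $(y_\beta)$ converges
along some ultrafilter $u$ containing all co-countable subsets of
$\w_1$. By compactness, $(z_\beta)$ converges along $u$ to some
$z_\alpha$. Then $f_\alpha(y_\beta)$ tends to infinity along $u$, which
contradicts Lemma~\ref{lb}.
\end{proof}

We shall use the following standard facts, see \cite{Cu}. In $W$ we have
$\cc=\aleph_1$ and $\kappa=\w_2$. Let $\lambda\geq\kappa$ and let
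$j:V\to M$ be an ultrapower embedding with critical point $\kappa$ such
that $j(\kappa)>\lambda$ and ${}^\lambda M\subset M$. Put
$\QQ=\Col([\kappa,j(\kappa)))\in M$. For every $\QQ$-generic filter $H$
over $W$, the formula $j(\tau^\Gamma)=j(\tau)^{\Gamma\times H}$ extends
$j$ to an elementary embedding $j:W\to M[\Gamma][H]$. Moreover, for
$A\in W$:
\begin{itemize}
\item[$(i)$] there is a $\QQ$-name in $M[\Gamma]$ whose value is $j(A)$
for every such $H$;
\item[$(ii)$] if $|A|\leq\lambda$ in $W$, then $j[A]$ belongs to
$M[\Gamma][H]$ and has size at most $\aleph_1$ there;
\item[$(iii)$] if $|A|\leq\aleph_1$ in $W$, then $j(A)=j[A]$.
\end{itemize}

For the rest of the section suppose, towards a contradiction, that in
$W$ the group $G$ is Lindel\"of and $\U$ is an open cover of
$X=G^{\w_1}$ with no subcover of size at most $\aleph_1$. A set is
\emph{positive} for a filter if its complement is not in the filter.

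\begin{lemma}\label{filters}
In $W$ there are an ordinal $\mu>\kappa$ and countably complete filters
$\D_p$ on $X$, indexed by $p\in\PP=\Col([\kappa,\mu))$, such that:
\begin{itemize}
\item[$(a)$] $X\setminus U\in\D_p$ for all $U\in\U$ and $p\in\PP$;
\item[$(b)$] $\D_p\subset\D_{p'}$ whenever $p'\leq p$;
\item[$(c)$] every $\D_p$-positive set belongs to $\D_{p'}$ for some
$p'\leq p$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an embedding $j_0$ as above for some $\lambda\geq|\U|$, and put
$\mu=j_0(\kappa)$. By $(ii)$ and elementarity, $j_0[\U]$ does not cover
$j_0(X)$. Let $\dot x$ be a $\PP$-name for an uncovered point, and let
$\D_p$ consist of all $A\subset X$ in $W$ such that $p$ forces
$\dot x\in j_0(A)$. Since $j_0$ preserves complements and countable
intersections, these filters are as required.
\end{proof}

Now fix a second embedding $j:V\to M$, with $\lambda>\mu$ and
$\lambda\geq|\PP|$, and the corresponding $\QQ$. For $q\in\QQ$ let
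$\pi(q)\in\PP$ be the restriction of $q$ to the coordinates in
$[\kappa,\mu)$. If $p\leq\pi(q)$ in $\PP$, then $q\cup p\leq q$ and
$\pi(q\cup p)=p$.

Both $\PP$ and $j|\PP$ belong to $M$. Applying $(i)$ to the sequence
$(\D_p)_{p\in\PP}$, we therefore get a sequence
$(\dot\D_p)_{p\in\PP}\in M[\Gamma]$ of $\QQ$-names for the filters
$j(\D_p)$. From now on names are taken from $M[\Gamma]$, and $\Vdash$
denotes forcing with $\QQ$ over $M[\Gamma]$. A condition forces a
statement exactly when it holds in $M[\Gamma][H]$ for every $W$-generic
$H$ containing that condition.

Let $\dot A$ be a name for a subset of $j(X)$. We say that a pair
$(q^0,q^1)\in\QQ^2$ is \emph{good for} $\dot A$ if for both $i<2$
$$ q^i\Vdash\mbox{``$\dot A$ is $\dot\D_p$-positive''}\quad
\mbox{for all } p\in\PP \mbox{ with } p\leq\pi(q^{1-i}). $$
Let $\Phi$ be the free group on $\w_1$ generators. Each word $w\in\Phi$
defines by substitution a map $x\mapsto w(x)$ from $X$ to $G$, and
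likewise from $j(X)$ to $j(G)$. Note that $j(w)=w$.

\begin{lemma}\label{split}
There are $w\in\Phi$, a name $\dot f$, and $q^*\in\QQ$ forcing that
$\dot f:j(G)\to\w$ is locally bounded, with the following property.
Let $\dot A_n$ name the set $\{x\in j(X):\dot f(w(x))\geq n\}$. Then for
every $q\leq q^*$ and every $n$ there are $q^0,q^1\leq q$ such that
$(q^0,q^1)$ is good for $\dot A_n$.
\end{lemma}
\begin{proof}
The conclusion is a statement about $M[\Gamma]$, so we may prove it
using a $W$-generic filter $H$. We work in $M[\Gamma][H]$.

Let $\mathcal O$ be the family of all downward closed subsets of $\QQ^2$
which belong to $M[\Gamma]$. It contains the sets
$O_q=\{(q^0,q^1):q^0,q^1\leq q\}$. Extend $\{O_q:q\in H\}$ to a maximal
family $\E\subset\mathcal O$ with the finite intersection property. Then
$\E$ is closed under finite intersections, and every member of
$\mathcal O\setminus\E$ is disjoint from some member of $\E$.

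For $i<2$ and a name $\dot A$ for a subset of $j(X)$ put
$$ E_i(\dot A)=\{(q^0,q^1):\
q^i\Vdash\dot A\in\dot\D_{\pi(q^{1-i})}\}. $$
This set is in $\mathcal O$ by $(b)$. Up to forced equality these names
form a set in $M[\Gamma]$, so the families
$$ \F_i=\{\dot A^H: E_i(\dot A)\in\E\},\qquad i<2, $$
belong to $M[\Gamma][H]$.

Each $\F_i$ has the finite intersection property. Otherwise there are
finitely many names $\dot B_k$ with $E_i(\dot B_k)\in\E$, and a condition
$q\in H$ forcing that their intersection is empty. Take
$(q^0,q^1)\in O_q\cap\bigcap_kE_i(\dot B_k)$. Then $q^i\leq q$ forces all
the $\dot B_k$ into one filter, which is impossible.

Also, $j(X)\setminus U\in\F_i$ for every $U\in j(\U)$. Indeed, let
$\dot A$ name this set. By $(a)$ and elementarity, some $q\in H$ forces
that $\dot A\in\dot\D_p$ for all $p\in\PP$. Hence
$O_q\subset E_i(\dot A)$, and so $E_i(\dot A)\in\E$.

Extend $\F_i$ to an ultrafilter $u_i$ on $j(X)$, and put
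$$ \Phi_i=\{w\in\Phi:\ x\mapsto w(x)\mbox{ has a limit in $j(G)$
along }u_i\}. $$
By continuity of the group operations, $\Phi_i$ is a subgroup of $\Phi$.
If it contained all generators, then $u_i$ would converge in the product
$j(X)$. This cannot happen, since $u_i$ contains no member of the open
cover $j(\U)$. Thus $\Phi_0$ and $\Phi_1$ are proper subgroups, and
there is $w\in\Phi\setminus(\Phi_0\cup\Phi_1)$.

The group $j(G)$ is Lindel\"of in $M[\Gamma][H]$. Apply Lemma~\ref{lb}
to $u_0$ and to $u_1$, and let $f$ be the maximum of the two resulting
functions. Fix a name $\dot f$ for $f$ which is forced to be a locally
bounded function $j(G)\to\w$, and let $\dot B_n$ name the complement of
$\dot A_n$. As $\dot A_n^H\in u_0\cap u_1$, neither $E_0(\dot B_n)$ nor
$E_1(\dot B_n)$ is in $\E$. Choose $R_n\in\E$ disjoint from both.

Every $(q^0,q^1)\in R_n$ is good for $\dot A_n$. If this failed, say for
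$i=0$, there would be $p\leq\pi(q^1)$ and $r\leq q^0$ with
$r\Vdash\dot B_n\in\dot\D_p$. Then $(r,q^1\cup p)$ would lie in
$R_n\cap E_0(\dot B_n)$.

Let $Z\in M[\Gamma]$ be the set of all $q$ such that, for some $n$, no
pair in $O_q$ is good for $\dot A_n$. Since $R_n\cap O_q\neq\emptyset$
for all $n$ and all $q\in H$, the set $Z$ misses $H$. By genericity, some
$q^*\in H$ has no extension in $Z$.
\end{proof}

We return to $W$. Using Lemma~\ref{split}, choose $q_\tau\in\QQ$ for
$\tau\in2^{<\w}$ so that $q_\emptyset=q^*$ and
$(q_{\tau0},q_{\tau1})$ is a pair of extensions of $q_\tau$ which is good
for $\dot A_{|\tau|}$. For $z\in2^\w$ put $q_z=\bigcup_nq_{z|n}$.

\begin{lemma}\label{reflect}
The following holds in $W$. Let $z\in2^\w$, let
$Z\subset2^\w\setminus\{z\}$, and for $z'\in Z$ let
$p_{z'}\leq\pi(q_{z'})$ be a condition in $\PP$. Then there is a locally
bounded $f:G\to\w$ such that for every $z'\in Z$ the set
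$\{x\in X:f(w(x))\geq\Delta(z,z')\}$ is $\D_{p_{z'}}$-positive.
\end{lemma}
\begin{proof}
The set $S=\{(\Delta(z,z'),\D_{p_{z'}}):z'\in Z\}$ has size at most
$\aleph_1$. If $z'\in Z$ and $n=\Delta(z,z')$, then $q_z$ and $q_{z'}$
extend the two members of a pair which is good for $\dot A_n$. Hence
$q_z$ forces that $\dot A_n$ is $\dot\D_{p_{z'}}$-positive.

Take a $W$-generic $H$ containing $q_z$. By $(iii)$ we have $j(S)=j[S]$.
So $\dot f^H$ witnesses in $M[\Gamma][H]$ that there is a locally
bounded $f:j(G)\to\w$ for which $\{x\in j(X):f(w(x))\geq n\}$ is
$\D$-positive whenever $(n,\D)\in j(S)$. The lemma follows by
elementarity.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{collapse}.}
In $W$, let $(z_\alpha)_{\alpha<\w_1}$ enumerate $2^\w$ without
repetitions. By recursion on $\alpha$ we choose locally bounded functions
$f_\alpha:G\to\w$ and conditions $p^\alpha_\beta\in\PP$, for
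$\alpha\leq\beta<\w_1$, which decrease as $\alpha$ increases. Put
$p^0_\beta=\pi(q_{z_\beta})$, and take unions at limit stages. Given
$(p^\alpha_\beta)_{\beta>\alpha}$, Lemma~\ref{reflect} provides
$f_\alpha$ such that
$$ A_{\alpha\beta}=\{x\in X:f_\alpha(w(x))\geq
\Delta(z_\alpha,z_\beta)\} $$
is $\D_{p^\alpha_\beta}$-positive for every $\beta>\alpha$. By $(c)$
choose $p^{\alpha+1}_\beta\leq p^\alpha_\beta$ with
$A_{\alpha\beta}\in\D_{p^{\alpha+1}_\beta}$.

For each $\beta$, the countably many sets $A_{\alpha\beta}$,
$\alpha<\beta$, belong to the countably complete filter
$\D_{p^\beta_\beta}$. Let $x_\beta\in X$ lie in all of them. The points
$y_\beta=w(x_\beta)$ of $G$ and the functions $f_\alpha$ contradict
Lemma~\ref{cantor}. \hfill$\Box$

\section{Closed discrete sets in finite powers}\label{extent}

This section uses no additional axioms. Put $\nu=2^{\aleph_1}$ and
$\theta=2^\nu$.

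\begin{theorem}\label{bound}
If $G$ is a Lindel\"of topological group and $1\leq n<\w$, then
$e(G^n)\leq2^\theta=\beth_3(\aleph_1)$.
\end{theorem}

The idea is to multiply $n$ sequences in such a way that convergence of
the product forces convergence of every factor.

\begin{lemma}\label{subgroup}
Let $G$ be a Lindel\"of group and let $f:G\to\w$ be locally bounded.
There are a subgroup $N_f$ of index at most $\cc$ and a locally bounded
$f':G\to\w$ such that $f(x)\leq f'(xv)$ for all $x\in G$ and $v\in N_f$.
\end{lemma}
\begin{proof}
Cover $G$ by sets $x_iV_i$, $i\in\w$, where $V_i$ is a symmetric open
neighborhood of the identity and $f$ is bounded on $x_iV_iV_i$ by some
$m_i\in\w$. Put $f'(y)=\min\{m_i:y\in x_iV_i\}$. Choose symmetric
neighborhoods $U_i$ of the identity with
$U_{i+1}^2\subset U_i\subset V_i$. Then $N_f=\bigcap_iU_i$ is a
subgroup. If $v\in N_f$ and $xv\in x_iV_i$, then $x\in x_iV_iV_i$, which
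gives the inequality.

For each $i$, countably many left translates of $U_{i+1}$ cover $G$, and
$y^{-1}y'\in U_i$ whenever $y,y'$ lie in the same translate. Hence $N_f$
has at most $\aleph_0^{\aleph_0}$ left cosets.
\end{proof}

For a sequence $g=(g_\alpha)_{\alpha<\w_1}$ in $G$, let $\Conv(g)$ be the
set of all ultrafilters on $\w_1$ along which $g$ converges.

\begin{lemma}\label{absorb}
Let $G$ be a Lindel\"of group. There are at most $\theta$ sets of the
form $\Conv(g)$. For each sequence $g$ there is a subgroup $N(g)$ of
index at most $\theta$ such that
$$ \Conv\big((g_\alpha v_\alpha)_{\alpha<\w_1}\big)\subset\Conv(g) $$
for every sequence $(v_\alpha)_{\alpha<\w_1}$ in $N(g)$.
\end{lemma}
\begin{proof}
Let $P(g)\subset\w^{\w_1}$ be the set of all $f\circ g$ with $f:G\to\w$
locally bounded. By Lemma~\ref{lb}, $P(g)$ determines $\Conv(g)$. Since
$|\w^{\w_1}|=\nu$, the first assertion follows.

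For each member of $P(g)$ choose one $f$ representing it, and let $N(g)$
be the intersection of the corresponding groups $N_f$. Its index is at
most $\cc^\nu=\theta$. If $u\notin\Conv(g)$, then $f(g_\alpha)$ tends to
infinity along $u$ for one of the chosen functions $f$. So does
$f'(g_\alpha v_\alpha)$, and therefore $(g_\alpha v_\alpha)$ has no limit
along $u$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{bound}.}
Suppose that $D\subset G^n$ is closed and discrete and $|D|>2^\theta$. By
recursion on $\xi<\theta^+$ we choose injective sequences
$(d^\xi_\alpha)_{\alpha<\w_1}$ in $D$. We write $g^{\xi,i}$ for the
sequence of $i$-th coordinates of $d^\xi$, and put
$N_\xi=\bigcap_{i<n}N(g^{\xi,i})$. The subgroup
$\bigcap_{\eta<\xi}N_\eta$ has index at most $\theta^\theta=2^\theta$, so
some product of $n$ of its left cosets contains uncountably many points
of $D$. We choose $d^\xi$ inside such a product.

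By Lemma~\ref{absorb} there are $\xi_0<\dots<\xi_{n-1}$ for which the
tuples $(\Conv(g^{\xi,i}))_{i<n}$ coincide. Put
$$ h^i_\alpha=(g^{\xi_i,i}_0)^{-1}g^{\xi_i,i}_\alpha,\qquad
v^i_\alpha=h^i_\alpha h^{i+1}_\alpha\cdots h^{n-1}_\alpha
\qquad(i<n), $$
and let $v^n_\alpha$ be the identity. By construction
$h^k_\alpha\in N_{\xi_i}$ for $k>i$, and hence
$v^{i+1}_\alpha\in N(g^{\xi_i,i})$.

Since $G$ is Lindel\"of, $v^0$ converges along some nonprincipal
ultrafilter $u$ on $\w_1$. Suppose that $i<n$ and $v^i$ converges along
$u$. Then so does the sequence
$g^{\xi_i,i}_\alpha v^{i+1}_\alpha=g^{\xi_i,i}_0v^i_\alpha$. By
Lemma~\ref{absorb}, $g^{\xi_i,i}$ converges along $u$, and consequently
so do $h^i$ and $v^{i+1}$. By induction,
$$ u\in\Conv(g^{\xi_i,i})=\Conv(g^{\xi_0,i})\quad\mbox{for all } i<n. $$
Thus the injective sequence $d^{\xi_0}$ in $D$ converges in $G^n$ along
a nonprincipal ultrafilter. This is impossible, as $D$ is closed and
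discrete. \hfill$\Box$

\section{Two examples in the constructible universe}\label{inL}

The first example shows that Theorem~\ref{bound} does not extend to the
Lindel\"of number. Let $\kappa$ be a regular uncountable cardinal. A
\emph{coherent $\kappa$-Suslin tree} is a tree $T$ of height $\kappa$
consisting of functions on ordinals, closed under initial segments and
without chains or antichains of size $\kappa$, in which any two members
of one level $T_\gamma$ differ at finitely many places. Under $V=L$ such
a tree exists whenever $\kappa$ is not weakly compact
\cite[Corollary~1.10 and Section~2]{BR}.

\begin{example}\label{suslin}
If there is a coherent $\kappa$-Suslin tree, then there is a Lindel\"of
subgroup $G$ of $\mathbb Z_2^\kappa$ with $l(G^2)=\kappa$.
\end{example}

As in \cite[Section~3]{RZ}, coherence will reduce an arbitrary word to a
single generator. We first label the tree by elements of $K$. For a
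function $g$ on $\kappa$ and $\beta<\kappa$, let $g^{\beta}$ agree with
$g$ below $\beta$ and vanish elsewhere.

\begin{lemma}\label{labels}
If there is a coherent $\kappa$-Suslin tree, then there are a
$\kappa$-Suslin tree $S$ and functions $\varepsilon_t:\kappa\to K$,
$t\in S$, such that for every $t\in S_\beta$:
\begin{itemize}
\item[$(i)$] the support of $\varepsilon_t$ is $\beta$, and
$\varepsilon_t^{\alpha}=\varepsilon_s$ if $s\leq t$ and $s\in S_\alpha$;
\item[$(ii)$] $\varepsilon_t$ and $\varepsilon_{t'}$ differ at finitely
many places for all $t'\in S_\beta$;
\item[$(iii)$] for every finite $A\subset\kappa\setminus\beta$ and
$k\in K^+$ there is $t'\geq t$ such that $\varepsilon_{t'}$ has the
constant value $k$ on $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T$ be a coherent $\kappa$-Suslin tree. After removing the nodes
with fewer than $\kappa$ extensions, each node extends to every higher
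level. By Kurepa's lemma \cite[Proposition~7.9]{Ka}, a tree of height
$\kappa$ whose levels all have size less than some fixed
$\lambda<\kappa$ has a cofinal branch. Applying this above each node, we
get a continuous increasing sequence $(\gamma_\alpha)_{\alpha<\kappa}$
such that every $t\in T_{\gamma_\alpha}$ has at least
$|T_{\gamma_\alpha}|+\aleph_0$ extensions in $T_{\gamma_{\alpha+1}}$.

Put $I_\alpha=[\gamma_\alpha,\gamma_{\alpha+1})$. Recursively select
three extensions in $T_{\gamma_{\alpha+1}}$ of each
$t\in T_{\gamma_\alpha}$, so that all selected nodes have different
restrictions to $I_\alpha$. We can then color the restrictions to
$I_\alpha$ of the members of $T_{\gamma_{\alpha+1}}$ by $K^+$ in such a
way that each $t\in T_{\gamma_\alpha}$ has extensions of all three
colors. Let $S_\beta=T_{\gamma_\beta}$. For $t\in S_\beta$ let
$\varepsilon_t(\alpha)$ be the color of $t|I_\alpha$ if $\alpha<\beta$,
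and $0$ otherwise.
\end{proof}

\noindent\textit{Proof of Example~\ref{suslin}.}
Let $G$ be generated by the finitely supported functions together with
all $\ell\circ\varepsilon_t$, where $t\in S$ and $\ell:K\to\mathbb Z_2$
is a homomorphism. Every element of $G$ has bounded support, so the open
sets $\{(g,h):g(\alpha)=h(\alpha)=0\}$, $\alpha<\kappa$, cover $G^2$. If
$\ell_0,\ell_1$ are distinct and nonzero and $t\in S_\beta$, then
$(\ell_0\circ\varepsilon_t,\ell_1\circ\varepsilon_t)$ lies in none of
the sets with $\alpha<\beta$. Since $G$ has weight at most $\kappa$, we
get $l(G^2)=\kappa$.

By $(i)$, $G_\beta=\{g^\beta:g\in G\}$ is a subgroup of $G$. Fix any
$t\in S_\beta$. By $(ii)$, $G_\beta$ is generated by the sets
$\{\ell\circ\varepsilon_t^\alpha:\alpha\leq\beta\}$, which are continuous
images of $\beta+1$, and by the compact set of all functions whose
support is a subset of $\beta$ with at most one element. So $G_\beta$ is
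$\sigma$-compact and has size less than $\kappa$.

Let $\U$ be a cover of $G$ by basic open sets, and let $U_\beta$ be the
union of those of its members which depend only on coordinates below
$\beta$. It suffices to find $\beta$ with $U_\beta=G$. Indeed, countably
many of these members then cover $G_\beta$, and hence they cover $G$.

Suppose instead that $g_\xi\in G\setminus U_\xi$ for all $\xi<\kappa$,
and pick $t_\xi\in S_\xi$. For limit $\xi$, properties $(i)$ and $(ii)$
give $\beta_\xi<\xi$ and a homomorphism $\ell_\xi$, possibly zero, such
that $g_\xi$ agrees with $\ell_\xi\circ\varepsilon_{t_\xi}$ on
$[\beta_\xi,\xi)$. By Fodor's lemma there is a stationary set $E$ on
which $\beta_\xi=\beta$, $\ell_\xi=\ell$ and $g_\xi^\beta=h$ are
constant.

There is $t\in S$ each of whose extensions lies below $t_\xi$ for
$\kappa$ many $\xi\in E$. Otherwise $S$ has a maximal antichain of nodes
each lying below fewer than $\kappa$ of these $t_\xi$. This antichain has
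size less than $\kappa$, and every sufficiently high $t_\xi$ extends one
of its members, contradicting the regularity of $\kappa$. We may assume
that $t\in S_\delta$ with $\delta\geq\beta$. Put
$$ g=h+\ell\circ\varepsilon_t-\ell\circ\varepsilon_t^\beta\in G. $$
Some $U\in\U$ contains $g$ and depends on a finite set $A$ of
coordinates. The kernel of $\ell$ contains some $k\in K^+$. By $(iii)$
take $t'\geq t$ with $\varepsilon_{t'}=k$ on $A\setminus\delta$. If
$\xi\in E$ and $t_\xi\geq t'$, then $g_\xi|A=g|A$, so $g_\xi\in U$. There
are $\kappa$ many such $\xi$, while $U\subset U_\xi$ for all large $\xi$.
This contradicts the choice of the $g_\xi$. \hfill$\Box$
\medskip

The second example shows that the bound in Theorem~\ref{bound} cannot be
lowered to $\cc$. Recall that a \emph{$P$-space} is a space whose
$G_\delta$-sets are open. Such spaces are zero-dimensional, and finite
products of Lindel\"of $P$-spaces are Lindel\"of \cite{No}. Under $V=L$
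there is a Kurepa tree without Aronszajn subtrees \cite{De}, and hence a
Lindel\"of $P$-space of weight $\aleph_1$ and size $\aleph_2=2^\cc$
\cite{JW}. Kurepa trees were used for the corresponding problem about
spaces in \cite{Us2}. Our construction is a group version of Fedorchuk's
resolutions.

\begin{example}\label{kurepa}
If there is a Lindel\"of $P$-space $P$ of weight $\aleph_1$ and size
$2^\cc$, then there is a Lindel\"of group $G$ with $e(G^2)=2^\cc$.
\end{example}
\begin{proof}
Index the groups of Theorem~\ref{zfc} as $G_s$, $s\in P$, and fix
distinct points $t_\alpha\in C$, $\alpha<\w_1$. For each $s\in P$ take a
decreasing clopen base $(V^s_\alpha)_{\alpha<\w_1}$ at $s$, continuous at
limits, with $V^s_0=P$. Define a locally constant map
$d_s:P\setminus\{s\}\to C$ by giving it the value $t_\alpha$ on
$V^s_\alpha\setminus V^s_{\alpha+1}$. Put $Y=P\times C$, and define
$r_s:Y\to C$ by $r_s(s,t)=t$ and $r_s(s',t)=d_s(s')$ for $s'\neq s$.

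Let $G$ be $K^{(Y)}$ with the weakest topology in which the
homomorphisms
$$ \pi_{s,U}:G\to G_s,\qquad
\pi_{s,U}(g)=\sum_{y\in U\times C}g(y)[r_s(y)], $$
are continuous for all $s\in P$ and all clopen $U\subset P$. If $g$ is
nonzero somewhere on $\{s\}\times C$, then $\pi_{s,U}(g)\neq0$ for all
sufficiently small $U\ni s$. In particular, $G$ is Hausdorff.

We check that $D=\{(a[y],b[y]):y\in Y\}$ is closed and discrete. Let
$(g,h)\in G^2$. No $a[y]$ lies in the open subgroup of all functions with
sum $0$, so we may assume that $g\neq0$. Take $s$ and $U$ as above. By
Theorem~\ref{zfc} there are $t\in C$ and a neighborhood of $(g,h)$ in
which every point $(a[y],b[y])$ satisfies $y\in U\times C$ and
$r_s(y)=t$. Choose a smaller clopen $U'\ni s$ disjoint from
$d_s^{-1}(t)$. The further open condition $\pi_{s,U'}\neq0$ on the first
coordinate leaves only $y=(s,t)$. As $|G|=|D|=2^\cc$, we get
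$e(G^2)=2^\cc$.

The group $G$ is the union of the ranges of the countably many maps
$m:Y^n\to G$ of the form $m(y)=\sum_{j<n}k_j[y_j]$. To see that it is
Lindel\"of, it therefore suffices to show that $m(\F)$ has a cluster
point in $G$ for every countably complete filter $\F$ on $Y^n$. The
projection of $\F$ to $P^n$ has a cluster point $(s_j)_{j<n}$. Since
$P^n$ is a $P$-space, we can enlarge $\F$, keeping it countably
complete, so that its projection converges to this point. Let
$S=\{s_j:j<n\}$, and for $s\in S$ put
$$ \varphi_s(y)=\sum_{j:\,s_j=s}k_j[r_s(y_j)]\in G_s. $$
By Theorem~\ref{zfc}, the image of $\F$ under $(\varphi_s)_{s\in S}$ has
a cluster point $(h_s)_{s\in S}$. By continuity,
$\sigma_C(h_s)=\sum_{j:\,s_j=s}k_j$. Define $g\in G$ by $g(s,t)=h_s(t)$
for $s\in S$, and $g(s,t)=0$ otherwise.

Fix $s\in P$ and a clopen $U\subset P$. For all $y$ in some member of
$\F$ we have $y_j\in U\times C$ exactly when $s_j\in U$, and
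$r_s(y_j)=d_s(s_j)$ whenever $s_j\neq s$. For such $y$ the difference
$\pi_{s,U}(m(y))-\pi_{s,U}(g)$ equals $\varphi_s(y)-h_s$ if
$s\in S\cap U$, and equals $0$ otherwise. Hence $g$ is a cluster point
of $m(\F)$.
\end{proof}

We have not determined the best possible bound in Theorem~\ref{bound}.

\begin{question}
Is it provable in $\ZFC$ that $e(G^2)\leq2^\cc$ for every Lindel\"of
group $G$?
\end{question}

\end{document}
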